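# Admissible and minimax benchmarked estimators with optimal regret in the Fay–Herriot model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benchmarked estimators of small area means are judged here both by their risk given the means and by their risk averaged over the Fay–Herriot model. Kubokawa and Strawderman gave a condition, which limits the spread of the sampling variances, for a constrained empirical Bayes estimator to improve on the constrained direct estimator. They left open the construction of admissible and minimax hierarchical Bayes estimators. We remove the condition and give such a construction whenever the areas outnumber the constraints by at least three, which is necessary. The excess risk of our estimator over the Bayes rule with known hyperparameters has a nonasymptotic bound of optimal order, for all variances, covariates and hyperparameters. In regular designs it is also optimal to second order among all benchmarked estimators.

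## 1. Introduction

The subject of this paper is the price that a benchmarked small area estimator must pay for being minimax and admissible. Benchmarking adjusts model based estimates for $k$ areas so that $m$ linear aggregates take prescribed values. Constrained Bayes methods for this purpose are due to Ghosh [13] and Datta *et al.* [8]; see Bhowmick *et al.* [5] for a recent fully Bayesian treatment.

Kubokawa and Strawderman [15] studied the decision theory of benchmarking in the model of Fay and Herriot [10], with $p$ covariates. Their Proposition 4.1 states that the constrained empirical Bayes estimator improves on the constrained direct estimator if a certain ratio of a trace to a largest eigenvalue is at least $(k-p)/2+2$. This condition fails when the sampling variances differ much, and the estimator is not admissible. They proposed to look for admissible and minimax hierarchical Bayes estimators, along the lines of Berger and Strawderman [3] and Kubokawa and Strawderman [14].

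The conflict between minimaxity and empirical Bayes efficiency is also familiar without constraints.

- Berger [1] found admissible minimax estimators for any variances, but they shrink the noisiest coordinates least.
- Berger [2] and Tan [19] gave minimax estimators adapted to a normal prior specified in advance. Tan's estimator comes within four coordinates' worth of the Bayes risk over a scale class generated by that prior. Tan [20] develops the approach for models with covariates.
- The group-linear estimator of Weinstein *et al.* [21] is minimax, and its total excess risk over a linear oracle is $o(k)$ under regularity conditions.
- Maruyama, Brown and George [16] obtained an admissible estimator that is minimax for the averaged risk. Their condition for ordinary minimaxity resembles that of [15].

To our knowledge, no earlier estimator, benchmarked or not, has been shown for arbitrary variances to be minimax and admissible and to have bounded excess risk throughout the Fay–Herriot model.

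Section 2 sets up the problem and shows that a condition like that of [15] is necessary for the estimator treated there. The estimator itself must therefore be changed. In Section 3 we add one variance component to the Fay–Herriot prior. The resulting hierarchical Bayes estimator is improved and admissible whenever $k-m\ge3$. Section 4 contains the main results. A tempered version of this estimator retains both properties and has excess risk of optimal order, with the optimal constant as $k\to\infty$. Section 5 gives concluding remarks, and the longer proofs are in the Appendix.

## 2. The constrained problem and the empirical Bayes estimator

### 2.1. The model and the setup

Let $y\mid\mu\sim N_k(\mu,D)$, where $D=\operatorname{diag}(d_1,\dots,d_k)$ is known and $d_1\ge\dots\ge d_k>0$. The Fay–Herriot model adds the assumption
$$\mu\sim N_k(X\beta,\lambda I),\qquad \beta\in\mathbb R^p,\quad \lambda\ge0,\tag{2.1}$$
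where $X$ is a $k\times p$ matrix of rank $p<k$. Put $V(\lambda)=D+\lambda I$. We write $\|x\|_M^2=x'Mx$, $\operatorname{Ch}_{\max}$ for the largest eigenvalue, and $\varphi(\cdot\,;V)$ for the $N_k(0,V)$ density. Inequalities between symmetric matrices refer to the positive semidefinite order.

The loss is $\|\hat\mu-\mu\|_Q^2$ with $Q$ positive definite. The benchmark constraint is $W'\hat\mu=t(y)$, where $W$ is $k\times m$ of rank $m$ and $E[\|t(y)\|^2\mid\mu]<\infty$. Let $\Gamma_B$ be the class of estimators that satisfy it. Define
$$P_W=Q^{-1}W(W'Q^{-1}W)^{-1}W',\qquad Q_W=Q(I-P_W),\qquad M=DQ_WD .$$
The matrix $M$ is positive semidefinite of rank $n=k-m$. Every member of $\Gamma_B$ has the form
$$\hat\mu(g)=(I-P_W)\{y+Dg(y)\}+Q^{-1}W(W'Q^{-1}W)^{-1}t(y),$$
and it depends on $g$ only through $Mg$. The constrained direct estimator is $\hat\mu^{\rm CM}=\hat\mu(0)$.

By Lemma 2.1 of [15], the conditional risk of $\hat\mu(g)$ is $E[\|y+Dg-\mu\|^2_{Q_W}\mid\mu]$ plus a finite term free of $g$. Its difference from the risk of $\hat\mu^{\rm CM}$ is thus
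$$\Delta(\mu,g)=E\big[\|g\|_M^2+2(y-\mu)'D^{-1}Mg\mid\mu\big].$$
When $t(y)=W'y$ we have $\hat\mu^{\rm CM}=y$, so that $\Delta\le0$ implies minimaxity among all estimators. Admissibility is always meant within $\Gamma_B$, with $\mu$ ranging over $\mathbb R^k$.

### 2.2. Basic properties of constrained Bayes estimators

Let $\mathcal Lf=\operatorname{tr}(M\nabla\nabla'f)$. For a nonzero $\sigma$-finite prior $\pi$ with marginal density $f=\varphi(\cdot\,;D)*\pi$, the posterior mean is $y+Dg_f$, where $g_f=\nabla\log f$. The constrained Bayes estimator is $\hat\mu(g_f)$. The next lemma adapts standard facts (Brown [6], Stein [18]).

**Lemma 2.1.** *Assume that $f$ is bounded.*

(1) *The functions $\log f$, $\|g_f\|^2$ and the second derivatives of $\log f$ are $O(1+\|y\|^2)$, and*
$$\Delta(\mu,g_f)=E\big[2\mathcal Lf/f-\|g_f\|_M^2\mid\mu\big]=4E\big[\mathcal L\sqrt f/\sqrt f\mid\mu\big].$$

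(2) *If $\pi$ is finite, then for every $g$,*
$$\int\{\Delta(\mu,g)-\Delta(\mu,g_f)\}\,\pi(d\mu)=\int\|g-g_f\|_M^2f\,dy .$$
*In particular, $\hat\mu(g_f)$ is then admissible.*

**Proof.** Since $\pi$ gives positive mass to some ball, $f(y)\ge ce^{-C\|y\|^2}$. The posterior mean of $\exp(\|y-\mu\|^2_{D^{-1}}/4)$ is $2^{k/2}\{\varphi(\cdot\,;D)*f\}/f\le2^{k/2}(\sup f)/f$. By Jensen's inequality, $E[\|y-\mu\|^2\mid y]=O(1+\|y\|^2)$. This gives the growth bounds, and Stein's identity gives the formula in (1). Part (2) is the usual decomposition of the posterior expected loss. ∎

Under (2.1) the oracle, which knows $(\beta,\lambda)$, uses $g_f=-V(\lambda)^{-1}(y-X\beta)$. The *regret* of $\hat\mu(g)$ is its excess unconditional risk over the oracle,
$$\mathcal R(\beta,\lambda;g)=E_{\beta,\lambda}\|g(y)+V(\lambda)^{-1}(y-X\beta)\|_M^2 .$$
By Lemma 2.1(2), the unconditional risk difference from $\hat\mu^{\rm CM}$ is
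$$E_{\beta,\lambda}[\Delta(\mu,g)]=\mathcal R(\beta,\lambda;g)-\operatorname{tr}[MV(\lambda)^{-1}].\tag{2.2}$$
The natural unit for regret is
$$\rho(\lambda)=\operatorname{Ch}_{\max}(MV(\lambda)^{-1}).$$
For $Q=I$ it is at most $d_1^2/(d_1+\lambda)$, which is what the unconstrained oracle gains in the noisiest single area.

### 2.3. A necessary condition for the empirical Bayes estimator

With $V=V(\lambda)$, let $A(\lambda)=V^{-1}-V^{-1}X(X'V^{-1}X)^{-1}X'V^{-1}$. The constrained empirical Bayes estimator $\hat\mu^{\rm CEB}$ of [15] uses $g=-A(\hat\lambda)y$. Here $\hat\lambda$ solves $y'A(\hat\lambda)y=k-p$, and is zero if there is no positive solution. The sufficient condition for improvement given there is
$$\min_{\lambda>0}\frac{\operatorname{tr}[MA(\lambda)]}{\operatorname{Ch}_{\max}(MA(\lambda))}\ge\frac{k-p}2+2 .\tag{2.3}$$

A tail calculation of a well-known kind (Brown [7], Shinozaki and Chang [17]) shows that its limit as $\lambda\to\infty$ is necessary. Put $P=I-X(X'X)^{-1}X'$, $N=PMP$ and $c=k-p$. The matrix $A(\lambda)$ vanishes on the columns of $X$ and inverts $PDP+\lambda P$ on their orthogonal complement. Hence $|\hat\lambda-\|Py\|^2/c|\le d_1$, and
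$$g=-\frac{cPy}{1+\|Py\|^2}+O\big((1+\|Py\|)^{-3}\big).$$
Let $e$ be a unit leading eigenvector of $N\neq0$. Stein's identity, applied to the first term, gives
$$\lim_{R\to\infty}R^2\Delta(Re,g)=c\{(c+4)\operatorname{Ch}_{\max}(N)-2\operatorname{tr}N\}.$$

**Proposition 2.1.** *If $N\ne0$ and $\hat\mu^{\rm CEB}$ improves on $\hat\mu^{\rm CM}$, then $\operatorname{tr}N/\operatorname{Ch}_{\max}(N)\ge(k-p)/2+2$.*

For example, if $Q=I$ and more than $p+m$ areas have variance $d_1$, improvement requires $\sum_i(d_i/d_1)^2\ge(k-p)/2+2$.

## 3. Admissible and minimax hierarchical Bayes estimators

Let $H$ be any probability distribution for $(\beta,\lambda)$ under which $\|\beta\|^2+\lambda$ has finite mean. Consider the prior
$$\mu\mid\beta,\lambda,s\sim N_k(X\beta,\lambda I+sM),\qquad(\beta,\lambda)\sim H,\qquad s\ \text{uniform on }[0,\infty).\tag{3.1}$$
The Fay–Herriot prior is the section $s=0$. The direction $M$ is that of Berger's [1] minimax estimator, and the use of mixtures of superharmonic marginals goes back to George [12].

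Write $\theta=(\beta,\lambda,s)$ and $U_\theta=V(\lambda)+sM$. The marginal density is
$$f=\int_0^\infty f_s\,ds,\qquad f_s(y)=\int\varphi(y-X\beta;U_\theta)\,dH .$$
Since $U_\theta\ge D+sM$, the function $f_s$ and its derivatives in $y$ are $O((1+s)^{-n/2})$ uniformly in $y$. So $f$ is bounded for $n\ge3$. The heat equation $\mathcal Lf_s=2\,\partial f_s/\partial s$ gives
$$\mathcal Lf=-2f_0<0 .\tag{3.2}$$
Let $\hat\mu^{\rm CHB}=\hat\mu(g_f)$, where $g_f=-E[U_\theta^{-1}(y-X\beta)\mid y]$. Part (1) of the following proposition is immediate from (3.2) and Lemma 2.1. Part (2) is proved in the Appendix.

**Proposition 3.1.** *Let $k-m\ge3$. For all $D$, $Q$, $W$, $X$ and $H$ as above:*

(1) *$\hat\mu^{\rm CHB}$ has smaller conditional risk than $\hat\mu^{\rm CM}$ at every $\mu$.*

(2) *$\hat\mu^{\rm CHB}$ is admissible.*

The range of dimensions cannot be enlarged, because $\hat\mu^{\rm CM}$ is admissible for $k-m\le2$ ([15], Proposition 3.2(2)).

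## 4. Optimal regret in the Fay–Herriot model

### 4.1. A tempered Bayes estimator

Proposition 3.1 does not control the regret sharply. To do so, we make the square root of the marginal density a superharmonic mixture. Square-root superharmonicity is the route to proper Bayes minimaxity taken by Fourdrinier, Strawderman and Wells [11]. Bhagwat, Strawderman and George [4] recently extended it to finite mixtures of suitably rescaled spherical marginals. Here the square roots themselves are mixed, which needs no restriction on the distance between the targets.

Put $a=p+3$, and assume in this subsection that $k-m\ge11a$. Let $\Theta=\mathbb R^p\times[0,\infty)^2$ and $\sigma_\theta^2=d_1+\lambda+s\operatorname{Ch}_{\max}(M)$. Define
$$w(\theta)=|V(\lambda)|^{1/4}\Big\{\frac{d_k+\lambda}{(d_1+\lambda)^2}\Big\}^a\Big(1+\frac{\|X\beta\|^2}{k\sigma_\theta^2}\Big)^{-a},\qquad u(y)=\int_\Theta\varphi(y-X\beta;2U_\theta)\,w(\theta)\,d\theta .$$
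Let $\Pi[\cdot]$ denote expectation under the density on $\Theta$ proportional to the integrand of $u(y)$. The constrained tempered Bayes estimator is
$$\hat\mu^{\rm CTB}=\hat\mu(g^{\rm T}),\qquad g^{\rm T}=\nabla\log u^2=-\Pi[U_\theta^{-1}(y-X\beta)].$$

We first check that
$$\int_\Theta|U_\theta|^{-1/4}w(\theta)\,d\theta<\infty.\tag{4.1}$$
The integral over $\beta$ of the last factor of $w$ is a constant times $\sigma_\theta^p$. Also $|V(\lambda)|/|U_\theta|\le\{1+cs/(d_1+\lambda)\}^{-n}$ for some $c>0$. As $n>2p+4$, integration over $s$ leaves $O((d_1+\lambda)^{p/2+1-a})$, which is integrable in $\lambda$.

Since $U_\theta\ge D$, (4.1) shows that $u$ is bounded and may be differentiated under the integral sign. By Minkowski's inequality it also shows that $\int u^2dy<\infty$.

Next, $u^2$ is a marginal density. For two parameter values $\theta_1,\theta_2$, with matrices $U_1,U_2$,
$$\varphi(y-X\beta_1;2U_1)\,\varphi(y-X\beta_2;2U_2)=\varphi(X\beta_1-X\beta_2;2U_1+2U_2)\,\varphi(y-\mu_{12};U_{12}),$$
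where $U_{12}=2(U_1^{-1}+U_2^{-1})^{-1}\ge D$ and $\mu_{12}=U_{12}(U_1^{-1}X\beta_1+U_2^{-1}X\beta_2)/2$. Thus $u^2$ is the marginal density of a mixture of the priors $N_k(\mu_{12},U_{12}-D)$. This mixture has finite total mass $\int u^2dy$.

Finally, $\mathcal L\varphi(\cdot\,;2U_\theta)=\partial\varphi(\cdot\,;2U_\theta)/\partial s$, and $w$ is bounded and nondecreasing in $s$ for fixed $(\beta,\lambda)$. Integration by parts in $s$ gives $\mathcal Lu<0$. Lemma 2.1 now yields the following.

**Proposition 4.1.** *If $k-m\ge11(p+3)$, then $\hat\mu^{\rm CTB}$ is the constrained Bayes estimator for a proper prior. It is admissible, and it has smaller conditional risk than $\hat\mu^{\rm CM}$ at every $\mu$.*

### 4.2. A uniform bound on the regret

Let $\hat\mu(g^*)$ be $\hat\mu^{\rm CTB}$ if $k-m\ge11(p+3)$, and $\hat\mu^{\rm CHB}$ otherwise. Our main result is the following, whose third part is proved in the Appendix.

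**Proposition 4.2.** *Let $k-m\ge3$, and let $D$, $Q$, $W$, $X$ and $t$ be arbitrary.*

(1) *$\hat\mu(g^*)$ has smaller conditional risk than $\hat\mu^{\rm CM}$ at every $\mu$. In particular, it is minimax when $t(y)=W'y$.*

(2) *$\hat\mu(g^*)$ is admissible.*

(3) *There is a universal constant $C$ such that, for all $\beta\in\mathbb R^p$ and $\lambda\ge0$,*
$$\mathcal R(\beta,\lambda;g^*)\le C\,(p+3)\,\rho(\lambda).$$

Thus condition (2.3) is replaced by the necessary condition $k-m\ge3$. By (2.2), the estimator obtains the oracle's whole gain $\operatorname{tr}[MV(\lambda)^{-1}]$ apart from $O(p+1)$ units $\rho(\lambda)$. The proof gives $C=3\times10^6$, and we have not tried to reduce this value. The next result finds the actual constant in regular designs.

### 4.3. Second-order optimality

We let $k\to\infty$ under the following condition.

**(A1)** The number $p$ is fixed, the $d_i$ are bounded and bounded away from zero, and $\operatorname{tr}M/\operatorname{Ch}_{\max}(M)\to\infty$.

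The last requirement holds, for instance, if $k-m\to\infty$ and $Q$ has a bounded condition number. Define
$$\mathcal R^\circ(\lambda)=\operatorname{tr}[M\{V(\lambda)^{-1}-A(\lambda)\}]+\frac{2\operatorname{tr}[MV(\lambda)^{-3}]}{\operatorname{tr}[V(\lambda)^{-2}]}.$$

**Proposition 4.3.** *Assume* (A1)*, and let $\lambda_*$ stay in a compact subset of $(0,\infty)$.*

(1) *$\mathcal R(\beta,\lambda_*;g^*)=\mathcal R^\circ(\lambda_*)+o(\rho(\lambda_*))$, uniformly in $\beta$.*

(2) *If $\sqrt k\,\delta_k\to\infty$, then every sequence of benchmarked estimators, minimax or not, satisfies*
$$\sup_{\beta,\ |\lambda-\lambda_*|\le\delta_k}\mathcal R(\beta,\lambda;g)\ge\mathcal R^\circ(\lambda_*)-o(\rho(\lambda_*)).$$

Hence minimaxity and admissibility cost nothing to second order.

**Remark 4.1.** The quantity $\mathcal R^\circ$ corresponds to the second-order terms found by Datta and Lahiri [9] for predictors based on likelihood estimates of $\lambda$. For $\hat\mu^{\rm CEB}$, Proposition 4.3 of [15] gives the same expression with $1/\operatorname{tr}[V^{-2}]$ replaced by $k/(\operatorname{tr}[V^{-1}])^2$. By the Cauchy–Schwarz inequality this is larger unless all the $d_i$ are equal.

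**Remark 4.2.** If $D=Q=I$, $W'X=0$ and $m$ is fixed, then $\mathcal R^\circ(\lambda)=\{p+2+o(1)\}\rho(\lambda)$. So the order of the bound in Proposition 4.2(3) cannot be improved.

## 5. Concluding remarks

The restriction on the sampling variances in [15] belongs to the empirical Bayes estimator and not to the benchmarking problem. With one extra variance component, improvement and admissibility hold in every dimension where they can hold. After tempering, they are compatible with optimal regret. The proofs use the $d_i$ only as eigenvalues, so they also cover correlated sampling errors with a known covariance matrix.

We have not determined the best constant in Proposition 4.2(3), and the value proved is too large for numerical use. We have not studied the estimators by simulation, nor treated estimated sampling variances.

## Appendix: Proofs

### Proof of Proposition 3.1(2)

We use a form of Blyth's method (see Brown [6]). For $0<\epsilon\le1$, give $s$ the weight $e^{-\epsilon s}$ in (3.1). This is a finite prior with marginal density $f^\epsilon=\int e^{-\epsilon s}f_s\,ds$, and $\mathcal Lf^\epsilon=2\epsilon f^\epsilon-2f_0$. Put
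$$g=\nabla\log f,\qquad g_\epsilon=\nabla\log f^\epsilon,\qquad\psi=\log(f/f^\epsilon)\ge0,\qquad I_\epsilon=\int\|g-g_\epsilon\|_M^2f^\epsilon dy.$$

*Step 1: $I_\epsilon$ is bounded.* Direct differentiation gives
$$\mathcal L\psi=\mathcal Lf/f-\mathcal Lf^\epsilon/f^\epsilon-\|\nabla\psi\|_M^2-2g_\epsilon'M\nabla\psi .$$
Multiply by $f^\epsilon$ and integrate. We have $\int\mathcal Lf^\epsilon=0$ and
$$\int f^\epsilon\mathcal L\psi=-\int f^\epsilon g_\epsilon'M\nabla\psi=\int\psi\,\mathcal Lf^\epsilon .$$
To justify these integrations by parts, insert a smooth cutoff $\zeta(y/R)$ and let $R\to\infty$, using Lemma 2.1(1) and the finite second moments of $f^\epsilon$. With $q=\epsilon f^\epsilon$, which is a probability density, (3.2) gives
$$I_\epsilon=\int\psi\,\mathcal Lf^\epsilon+\int f^\epsilon\frac{\mathcal Lf}f\le2\int q\psi=2\Big\{\int q\log f-\int q\log q+\log\epsilon\Big\}.$$

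In the rest of this step, $C$ denotes constants free of $\epsilon$. The second moment matrix of $q$ is a fixed matrix plus $M/\epsilon$. Since the normal law maximizes entropy,
$$-\int q\log q\le C-\frac n2\log\epsilon .$$
Also $\int f_sf_{s'}\,dy\le C(s+s')^{-n/2}$, so that $\int f_sf\,dy\le Cs^{1-n/2}$. By Jensen's inequality,
$$\int q\log f\le\int_0^\infty\epsilon e^{-\epsilon s}\log(Cs^{1-n/2})\,ds\le C+\Big(\frac n2-1\Big)\log\epsilon .$$
The terms in $\log\epsilon$ cancel, and so $\sup_\epsilon I_\epsilon<\infty$.

*Step 2: admissibility.* Suppose that $\Delta(\mu,g+\delta)\le\Delta(\mu,g)$ for all $\mu$. Lemma 2.1(2) gives $\int\|g+\delta-g_\epsilon\|_M^2f^\epsilon\le I_\epsilon$. Hence $\int\|\delta\|_M^2f^\epsilon\le4I_\epsilon$, and $\int\|\delta\|_M^2f<\infty$ by monotone convergence. Expanding the square also gives
$$\int\|\delta\|_M^2f^\epsilon\le2\int\|\delta\|_M\,h_\epsilon f,\qquad h_\epsilon=\|g-g_\epsilon\|_M\,f^\epsilon/f .$$
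The functions $h_\epsilon$ are bounded in $L^2(f\,dy)$ by Step 1, and they tend to zero pointwise as $\epsilon\to0$. They therefore tend to zero weakly. It follows that $\int\|\delta\|_M^2f=0$, and so $\hat\mu(g+\delta)=\hat\mu(g)$ almost everywhere. ∎

### Proof of Proposition 4.2

Parts (1) and (2) follow from Propositions 3.1 and 4.1. If $n<11a$, then part (1) and (2.2) give $\mathcal R\le\operatorname{tr}[MV(\lambda)^{-1}]\le11a\rho(\lambda)$. So assume $n\ge11a$.

Bounding a tempered posterior by moments of likelihood ratios is a known device; see Zhang [22]. Here we compare the integrand at $\theta$ with its value at a point contracted towards the truth. This avoids both logarithmic factors and conditions on $D$.

Let $\theta_*=(\beta_*,\lambda_*,0)$ be the true value, $V_*=V(\lambda_*)$ and $\xi=y-X\beta_*$. Let $E$ denote expectation under $\xi\sim N_k(0,V_*)$. Define
$$\Lambda_\theta=\frac{\varphi(y-X\beta;2U_\theta)}{\varphi(\xi;2V_*)},\qquad e_\theta=U_\theta^{-1}(y-X\beta)-V_*^{-1}\xi,\qquad\ell_\theta=e_\theta'(U_\theta^{-1}+V_*^{-1})^{-1}e_\theta .$$
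Let $r_1,\dots,r_k$ be the eigenvalues of $V_*^{-1}U_\theta$, and put $x_i=(r_i-1)/(r_i+1)$. Further define
$$B_\theta=\|X(\beta-\beta_*)\|^2_{(U_\theta+V_*)^{-1}},\qquad S_\theta=\log\frac{|I+sMV(\lambda)^{-1}|}{|I+sM\{V(\lambda)+7V_*\}^{-1}|}\ge0,$$
$$T_\theta=\sum_ix_i^2+B_\theta+S_\theta,\qquad\tau_\theta=\max\Big\{1,\frac{d_k+\lambda_*}{d_k+\lambda}\Big\},\qquad F_\theta=\tau_\theta^a\,e^{(\ell_\theta+T_\theta)/16}.$$

**Lemma A.1.** *$E\,\Pi[F_\theta^{1/2}]\le C_1^{a/2}$, where $C_1=82944$.*

**Proof.** Put $\bar\theta=(\bar\beta,\bar\lambda,\bar s)=\theta_*+(\theta-\theta_*)/8$, which lies in $\Theta$. Steps 1–3 establish that
$$w(\theta)\,E[\Lambda_\theta F_\theta]\le(C_1/8)^a\,\frac{w(\bar\theta)}{E[\Lambda_{\bar\theta}^{-1}]}.\tag{A.1}$$

*Step 1: two Gaussian integrals.* Choose linear coordinates in which $V_*$ becomes $I$ and $U_\theta$ becomes $\operatorname{diag}(r_i)$. Let $z\sim N_k(0,I)$ and $b$ be the coordinates of $\xi$ and $X(\beta-\beta_*)$. Then $B_\theta=\sum b_i^2/(1+r_i)$, and
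$$\Lambda_\theta=\prod_ir_i^{-1/2}e^{z_i^2/4-(z_i-b_i)^2/(4r_i)},\qquad\ell_\theta=\sum_iY_i^2,\qquad Y_i=\Big(\frac{r_i}{1+r_i}\Big)^{1/2}\Big(\frac{z_i-b_i}{r_i}-z_i\Big).$$
Drop the index $i$. One factor of $\Lambda_\theta$ times the standard normal density equals $\{2/(1+r)\}^{1/2}e^{-b^2/(4+4r)}$ times the density of $N(b/(1+r),\,2r/(1+r))$. Under the latter law, $Y$ is normal with variance $2x^2$ and squared mean $(1-x^2)b^2/(1+r)$. Hence
$$E[\Lambda_\theta e^{\ell_\theta/16}]\le e^{-3B_\theta/16}\prod_i\Big(\frac2{1+r_i}\Big)^{1/2}\Big(1-\frac{x_i^2}4\Big)^{-1/2}.$$

The matrix $U_\theta$ is affine in $\theta$. So, in the same coordinates, $\bar\theta$ corresponds to $\bar r_i=(7+r_i)/8$ and $b_i/8$. Integration gives
$$E[\Lambda_{\bar\theta}^{-1}]=\prod_i\bar r_i\Big(\frac2{3\bar r_i-1}\Big)^{1/2}\exp\Big\{\frac{3b_i^2}{32(13+3r_i)}\Big\}\le e^{B_\theta/32}\prod_i\bar r_i\Big(\frac2{3\bar r_i-1}\Big)^{1/2}.$$
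Combining the two bounds,
$$E[\Lambda_\theta F_\theta]\,E[\Lambda_{\bar\theta}^{-1}]\le\tau_\theta^a\,e^{S_\theta/16-3B_\theta/32}\prod_i\gamma(r_i),\tag{A.2}$$
where
$$\gamma(r)^2=\frac{2\bar r}{1+r}\cdot\frac{e^{x^2/8}}{1-x^2/4}\cdot\frac{2\bar r}{3\bar r-1}.$$

*Step 2: bounds on $\gamma$.* We claim that
$$\gamma(r)^4\le\min\{9,\ \bar r/r\}.\tag{A.3}$$
The first bound holds because $\gamma^2\le\frac74\cdot\frac43e^{1/8}\cdot\frac{14}{13}<3$. For the second, use $1-x^2=4r/(1+r)^2$ to write
$$\gamma(r)^4=\frac{\bar r}r\cdot\frac{(1-x^2)e^{x^2/4}}{(1-x^2/4)^2}\cdot\frac{4\bar r^3}{(3\bar r-1)^2}.$$
With $v=(r-1)/8>-1/8$,
$$\frac{(1-x^2/4)^2e^{-x^2/4}}{1-x^2}\ge\frac{1-3x^2/4}{1-x^2}=1+\frac{4v^2}{1+8v},\qquad\frac{4\bar r^3}{(3\bar r-1)^2}=1+\frac{v^2(3/4+v)}{(1+3v/2)^2}.$$
The claim follows, since $4(1+3v/2)^2-(3/4+v)(1+8v)=13/4+5v+v^2>0$.

*Step 3: the weight $w$.* Put
$$\Phi=\Big\{\frac{|V(\lambda)|}{|V(\bar\lambda)|}\Big\}^{1/4}\prod_i\gamma(r_i),\qquad\kappa=\frac{d_1+\bar\lambda}{d_1+\lambda}.$$
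By (A.3) and the identity $8V(\bar\lambda)=V(\lambda)+7V_*$,
$$\Phi^4\le\frac{|V(\lambda)|\,|U_{\bar\theta}|}{|V(\bar\lambda)|\,|U_\theta|}=e^{-S_\theta}\le1 .$$
If $\kappa>9$, then $V(\lambda)\le V(\bar\lambda)/\kappa$, and (A.3) also gives $\Phi^4\le(9/\kappa)^k$. Since $3k/16\ge2a$, for every value of $\kappa$ we obtain
$$\Phi\,e^{S_\theta/16}\le\Phi^{3/4}\le(9/\kappa)^{2a}.\tag{A.4}$$
Next,
$$\tau_\theta(d_k+\lambda)=d_k+\max\{\lambda,\lambda_*\}\le8(d_k+\bar\lambda).\tag{A.5}$$
Lastly, $8\sigma_{\bar\theta}^2=\sigma_\theta^2+7\sigma_{\theta_*}^2$. Therefore $U_\theta+V_*\le8\sigma_{\bar\theta}^2I$, and $\|X(\beta-\beta_*)\|^2\le8\sigma_{\bar\theta}^2B_\theta$. Together with $\|X\bar\beta\|^2\le2\|X\beta\|^2+2\|X(\beta-\beta_*)\|^2$, this gives
$$1+\frac{\|X\bar\beta\|^2}{k\sigma_{\bar\theta}^2}\le16\Big(1+\frac{\|X\beta\|^2}{k\sigma_\theta^2}\Big)e^{B_\theta/k}.\tag{A.6}$$
Multiply (A.2) by $w(\theta)/w(\bar\theta)$ and apply (A.4)–(A.6). As $a/k\le1/11<3/32$, the result is at most $(81\cdot8\cdot16)^a=(C_1/8)^a$. This proves (A.1).

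*Step 4: integration.* Let $\bar\Theta\subset\Theta$ be the image of $\theta\mapsto\bar\theta$. On $\bar\Theta$ put $\nu(\theta)=w(\theta)/E[\Lambda_\theta^{-1}]$, and let $J=\int_{\bar\Theta}\nu$. Then $J>0$, and $J\le\int wE[\Lambda_\theta]<\infty$ by (4.1). Write $N_0=\int_\Theta w\Lambda_\theta$ and $N_1=\int_\Theta w\Lambda_\theta F_\theta$, so that $\Pi[F_\theta]=N_1/N_0$.

The change of variables $\theta\mapsto\bar\theta$ contributes a factor $8^{p+2}\le8^a$. Hence (A.1) gives $E[N_1]\le C_1^aJ$. By the Cauchy–Schwarz inequality,
$$J^2\le N_0\int_{\bar\Theta}\frac{\nu^2}{w\Lambda_\theta},$$
and the last integral has expectation $J$. Thus $E[1/N_0]\le1/J$, and
$$E\,\Pi[F_\theta^{1/2}]\le E[(N_1/N_0)^{1/2}]\le\{E[N_1]\,E[1/N_0]\}^{1/2}\le C_1^{a/2}.\qquad∎$$

To finish the proof of part (3), note that $g^{\rm T}+V_*^{-1}\xi=-\Pi[e_\theta]$. Since $M\le\rho(\lambda_*)V_*$ and $r_i\ge1/\tau_\theta$,
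$$\|e_\theta\|_M^2\le\rho(\lambda_*)\,e_\theta'V_*e_\theta\le2\rho(\lambda_*)\,\tau_\theta\ell_\theta\le32a\,\rho(\lambda_*)F_\theta^{1/a}.\tag{A.7}$$
Jensen's inequality and Lemma A.1 now give
$$\mathcal R(\beta_*,\lambda_*;g^{\rm T})\le E\,\Pi[\|e_\theta\|_M^2]\le32C_1a\,\rho(\lambda_*),$$
and $32C_1<3\times10^6$. ∎

### Proof of Proposition 4.3

We keep the notation above and let $\beta_*$ be an arbitrary sequence. Rescaling $Q$ does not change $g^{\rm T}$, so assume $\operatorname{Ch}_{\max}(M)=1$. Then $\rho(\lambda_*)$ is bounded and bounded away from zero. Also $n\ge\operatorname{tr}M\to\infty$, so that $g^*=g^{\rm T}$ for large $k$.

Put $\iota=\operatorname{tr}[V_*^{-2}]/2$, and introduce the local parameters and the score
$$h=\begin{pmatrix}(X'V_*^{-1}X)^{1/2}(\beta-\beta_*)\\ \iota^{1/2}(\lambda-\lambda_*)\end{pmatrix},\qquad\eta=s\operatorname{tr}[MV_*^{-1}],\qquad Z=\begin{pmatrix}(X'V_*^{-1}X)^{-1/2}X'V_*^{-1}\xi\\ (\xi'V_*^{-2}\xi-\operatorname{tr}[V_*^{-1}])/(2\iota^{1/2})\end{pmatrix}.$$
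Define also the $k\times(p+1)$ matrix
$$G=\big(V_*^{-1}X(X'V_*^{-1}X)^{-1/2},\ \ \iota^{-1/2}V_*^{-2}\xi\big).$$
Then $Z$ converges in law to $N_{p+1}(0,I)$. A calculation of variances shows that $G'MG=\Omega+o_P(1)$, where $\Omega=E[G'MG]$ is bounded and $\operatorname{tr}\Omega=\mathcal R^\circ(\lambda_*)$. Let $\mathcal B_K=\{\max_j|h_j|\le K,\ \eta\le K\}$.

*Step 1: localization.* We show that for each $K'$ there is a $K$ such that $\{T_\theta\le K'\}\subset\mathcal B_K$ for large $k$. Suppose that $T_\theta\le K'$. If $\lambda\ge\lambda_*$, all the $r_i$ are at least $(d_1+\lambda)/(d_1+\lambda_*)$. So $\lambda\le2\lambda_*$ for large $k$. It follows that, for some $c>0$,
$$S_\theta=\int_0^s\operatorname{tr}\big[M\{(V(\lambda)+s'M)^{-1}-(V(\lambda)+7V_*+s'M)^{-1}\}\big]\,ds'\ge c\min\{s,1\}\operatorname{tr}M .$$
Hence $\eta=O(1)$, and the Frobenius norm satisfies $\|sM\|_F^2\le s^2\operatorname{tr}M\to0$. The eigenvalues of $U_\theta$ then lie in a fixed compact subset of $(0,\infty)$. Consequently $\sum x_i^2\ge c\|U_\theta-V_*\|_F^2$ and $B_\theta\ge c\sum_{j\le p}h_j^2$, which bounds $h$.

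Lemma A.1 therefore gives
$$\lim_{K\to\infty}\limsup_{k\to\infty}E\,\Pi(\mathcal B_K^c)=0.\tag{A.8}$$
Since $\tau_\theta$ is bounded under (A1), Lemma A.1 and the second inequality in (A.7) also give
$$E\,\Pi[\|e_\theta\|_M^4]=O(1).\tag{A.9}$$

*Step 2: local expansions.* All estimates in this step are uniform on $\mathcal B_K$. The matrix $U_\theta-V_*=(\lambda-\lambda_*)I+sM$ has operator norm $o(1)$ and Frobenius norm $O(1)$. We have $\|X(\beta-\beta_*)\|=O(1)$ and $\|(U_\theta-V_*)V_*^{-1}\xi\|=O_P(1)$. Because $\|sM\|_F\to0$, both $\|sMV_*^{-1}\xi\|$ and $s(\xi'V_*^{-1}MV_*^{-1}\xi-\operatorname{tr}[MV_*^{-1}])$ are $o_P(1)$. Expanding $U_\theta^{-1}$ and $\log|U_\theta|$ to second order, we obtain
$$\|e_\theta+Gh\|=o_P(1),\qquad\log\frac{\varphi(y-X\beta;U_\theta)}{\varphi(\xi;V_*)}=h'Z-\frac{\|h\|^2}2+o_P(1).\tag{A.10}$$

The logarithm of the last factor of $w$ has gradient $O(k^{-1/2})$ in $X\beta$ and bounded derivative in $\sigma_\theta^2$. So the last two factors of $w$ vary by a factor $1+o(1)$, whatever $\beta_*$ is. Since $\log(|U_\theta|/|V(\lambda)|)=\eta+o(1)$,
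$$\log\frac{\Lambda_\theta w(\theta)}{w(\theta_*)}=\frac{h'Z}2-\frac{\|h\|^2}4-\frac\eta4+o_P(1).$$

*Step 3: proof of* (1). Conditionally on $\mathcal B_K$, the law of $h$ under $\Pi$ is within $o_P(1)$, in total variation, of $N_{p+1}(Z,2I)$ truncated to the cube $[-K,K]^{p+1}$. The mean of the truncated law tends to $Z$ as $K\to\infty$, uniformly for bounded $Z$. By (A.8), (A.9) and the Cauchy–Schwarz inequality, the contribution of $\mathcal B_K^c$ to $\Pi[e_\theta]$ is negligible. Letting $k\to\infty$ and then $K\to\infty$ gives $\|\Pi[e_\theta]+GZ\|_M=o_P(1)$, and hence
$$\|\Pi[e_\theta]\|_M^2=Z'\Omega Z+o_P(1).$$
The left side is uniformly integrable by (A.9). Taking expectations along subsequences on which $\Omega$ converges proves (1).

*Step 4: proof of* (2). Put $s=0$, and give $h$ the uniform prior on $[-K,K]^{p+1}$. For large $k$ its support lies in $|\lambda-\lambda_*|\le\delta_k$. The average regret of any $g$ is at least the expectation of $\operatorname{tr}[M\operatorname{Cov}(e_\theta\mid y)]$, computed with the ordinary posterior.

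By (A.10) and Le Cam's lemmas, the marginal law of $y$ is contiguous to its law under $\theta_*$, and $Z-h$ is asymptotically $N_{p+1}(0,I)$ given $h$. The posterior of $h$ approaches $N_{p+1}(Z,I)$ truncated to the cube, whose coordinates are independent. So
$$\operatorname{tr}[M\operatorname{Cov}(e_\theta\mid y)]=\sum_j\Omega_{jj}\,v_K(Z_j)+o_P(1),$$
where $v_K(z)$ is the variance of $N(z,1)$ truncated to $[-K,K]$. By Fatou's lemma, the average regret is at least $b_K\operatorname{tr}\Omega-o(1)$. Here $b_K$ is the Bayes risk for a normal mean with unit variance under the uniform prior on $[-K,K]$. Since $b_K\to1$ as $K\to\infty$, part (2) follows. ∎

## References

[1] Berger, J.O. (1976). Admissible minimax estimation of a multivariate normal mean with arbitrary quadratic loss. *Ann. Statist.* **4** 223–226.

[2] Berger, J.O. (1982). Selecting a minimax estimator of a multivariate normal mean. *Ann. Statist.* **10** 81–92.

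[3] Berger, J.O. and Strawderman, W.E. (1996). Choice of hierarchical priors: Admissibility in estimation of normal means. *Ann. Statist.* **24** 931–951.

[4] Bhagwat, P., Strawderman, W.E. and George, E.I. (2026). Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717.

[5] Bhowmick, S., Roy, A., Janicki, R. and Datta, G.S. (2026). Benchmarking priors: A fully Bayesian approach to small area benchmarking. arXiv:2610.21744.

[6] Brown, L.D. (1971). Admissible estimators, recurrent diffusions, and insoluble boundary value problems. *Ann. Math. Statist.* **42** 855–903.

[7] Brown, L.D. (1975). Estimation with incompletely specified loss functions. *J. Amer. Statist. Assoc.* **70** 417–427.

[8] Datta, G.S., Ghosh, M., Steorts, R. and Maples, J. (2011). Bayesian benchmarking with applications to small area estimation. *TEST* **20** 574–588.

[9] Datta, G.S. and Lahiri, P. (2000). A unified measure of uncertainty of estimated best linear unbiased predictors in small area estimation problems. *Statist. Sinica* **10** 613–627.

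[10] Fay, R.E. and Herriot, R.A. (1979). Estimates of income for small places: An application of James–Stein procedures to census data. *J. Amer. Statist. Assoc.* **74** 269–277.

[11] Fourdrinier, D., Strawderman, W.E. and Wells, M.T. (1998). On the construction of Bayes minimax estimators. *Ann. Statist.* **26** 660–671.

[12] George, E.I. (1986). Minimax multiple shrinkage estimation. *Ann. Statist.* **14** 188–205.

[13] Ghosh, M. (1992). Constrained Bayes estimation with applications. *J. Amer. Statist. Assoc.* **87** 533–540.

[14] Kubokawa, T. and Strawderman, W.E. (2007). On minimaxity and admissibility of hierarchical Bayes estimators. *J. Multivariate Anal.* **98** 829–851.

[15] Kubokawa, T. and Strawderman, W.E. (2013). Dominance properties of constrained Bayes and empirical Bayes estimators. *Bernoulli* **19** 2200–2221.

[16] Maruyama, Y., Brown, L.D. and George, E.I. (2022). Ensemble minimaxity of James–Stein estimators. arXiv:2206.10856.

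[17] Shinozaki, N. and Chang, Y.-T. (1993). Minimaxity of empirical Bayes estimators of the means of independent normal variables with unequal variances. *Comm. Statist. Theory Methods* **22** 2147–2169.

[18] Stein, C.M. (1981). Estimation of the mean of a multivariate normal distribution. *Ann. Statist.* **9** 1135–1151.

[19] Tan, Z. (2015). Improved minimax estimation of a multivariate normal mean under heteroscedasticity. *Bernoulli* **21** 574–603.

[20] Tan, Z. (2016). Steinized empirical Bayes estimation for heteroscedastic data. *Statist. Sinica* **26** 1219–1248.

[21] Weinstein, A., Ma, Z., Brown, L.D. and Zhang, C.-H. (2018). Group-linear empirical Bayes estimates for a heteroscedastic normal mean. *J. Amer. Statist. Assoc.* **113** 698–710.

[22] Zhang, T. (2006). From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *Ann. Statist.* **34** 2180–2210.
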